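\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Inner ideals in all characteristics]{Inner ideals and spherical buildings in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define inner ideals of Lie algebras in a way that is suitable for characteristic two and changes nothing in other characteristics. With this definition, the correspondence of Faulkner and Cohen between inner ideals and shadows in a spherical building holds for every simple Lie algebra of Chevalley type over every field. We also prove a version over commutative rings.
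\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Let $L$ be a Lie algebra over a field $k$ of arbitrary characteristic $p\ge0$. An \emph{inner ideal} of $L$ is a subspace $I$ with $[I,[I,L]]\subseteq I$. Faulkner \cite{Faulkner} discovered that, in characteristic $0$, the inner ideals of a split simple Lie algebra reflect the geometry of the associated group, and Benkart \cite{Benkart} developed their algebraic theory. Cohen \cite[Theorem 1.3]{Cohen} proved that the proper nonzero inner ideals of the simple Lie algebra attached to a simple algebraic group correspond to the Galois invariant shadows in a spherical building. His theorem assumes $p\ne2$ and excludes type $\mathsf A_2$ for $p=3$. He names the absence of a good definition of inner ideal as the main obstacle for $p=2$.

The obstacle is already visible in dimension one. For $p=2$, the matrix $x=E_{13}+E_{24}$ in $\mathfrak{sl}_5$ satisfies $\ad_x^2=0$, so it spans an inner ideal, although it is not a root element. What is missing is a substitute for $\frac12\ad_x^2$. The next definition supplies one, on the model of quadratic Jordan theory \cite{Loos}.

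\begin{definition}\label{df}\rm
Let $L$ be a Lie algebra over a commutative ring $R$. A \emph{divided square} of $x\in L$ is a linear map $Q:L\to L$ such that
\begin{equation}\label{HS}
Q[y,z]=[Qy,z]+[[x,y],[x,z]]+[y,Qz]\qquad(y,z\in L).
\end{equation}
Equivalently, $1+t\ad_x+t^2Q$ is an automorphism of $L\otimes R[t]/(t^3)$. An inner ideal $I$ is \emph{quadratic} if every $x\in I$ has a divided square $Q$ with $QL\subseteq I$. If these automorphisms can be chosen in a given subgroup scheme $H$ of $\Aut(L)$, we speak of $H$-divided squares and $H$-quadratic inner ideals.
\end{definition}

If $2$ is invertible, then $\frac12\ad_x^2$ is a divided square, so every inner ideal is quadratic. If $I=kx$, then $Q=\lambda(\cdot)x$ for a linear form $\lambda$, and \eqref{HS} is the Premet identity
\[[[x,y],[x,z]]=\lambda([y,z])x+\lambda(z)[x,y]-\lambda(y)[x,z]\]
that is used to define extremal elements in characteristic $2$ (see \cite{CSUW,CI}).

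Let $\Psi$ be an irreducible reduced root system. We call $(\Psi,p)$ \emph{admissible} if $\Psi$ is simply laced of rank at least $2$ in case $p=2$, and $\Psi\ne\mathsf G_2$ in case $p=3$. For such a pair, the Chevalley algebra of $\Psi$ modulo its center is simple \cite{St}. A Lie algebra over $k$ is \emph{of Chevalley type} if it becomes isomorphic to such a quotient over $\bar k$. The other pairs give no further simple algebras: every nonabelian composition factor of the Lie algebra of a simple algebraic group over $\bar k$ is of Chevalley type \cite{Hog}. In particular, the class includes all algebras of Cohen's theorem.

For $L$ of Chevalley type, the identity component $H$ of $\Aut(L)$ is an absolutely simple algebraic group (Lemma \ref{lmAut}). Let $k_s$ be the separable closure of $k$, with Galois group $\Gamma$. Let $\E$ be the set of \emph{extremal points}, that is, the $H(k_s)$-conjugates of the highest root space of $L\otimes k_s$. These are the flags of one particular type in the building of $H(k_s)$. The \emph{shadow} of a nonempty flag is the set of extremal points incident with it. The root system $\Phi$ of $H$ is $\Psi$ and $\E$ is the root shadow space, except in the following cases (where $\mathsf D_3=\mathsf A_3$).
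\[
\begin{array}{|c|c|c|c|}
\hline
p&\Psi&\Phi&\text{type of }\E\\ \hline
3&\mathsf A_2&\mathsf G_2&\mathsf G_{2,1}\\
2&\mathsf D_\ell\ (\ell=3\text{ or }\ell\ge5)&\mathsf C_\ell&\mathsf C_{\ell,2}\\
2&\mathsf D_4&\mathsf F_4&\mathsf F_{4,4}\\ \hline
\end{array}
\]

\begin{theorem}[Main Theorem]\label{main}
Let $L$ be a Lie algebra of Chevalley type over any field $k$, and let $H=\Aut(L)^\circ$. For a proper nonzero subspace $I$ of $L$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $I$ is a quadratic inner ideal.
\item $I$ is the nonzero component of highest degree in a $\Z$-grading of $L$.
\item $I$ is the set of $\Gamma$-fixed vectors in the span of the shadow on $\E$ of a $\Gamma$-fixed flag of the building of $H(k_s)$.
\end{enumerate}
The shadow in {\rm(iii)} consists of all extremal points in $I\otimes k_s$. Thus the proper nonzero quadratic inner ideals of $L$ correspond bijectively to the shadows of $\Gamma$-fixed flags.
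\end{theorem}

In small characteristic, a simple algebraic group $G$ need not be determined by a simple Lie algebra. The second theorem recovers the building of $G$ itself, and it holds over rings. A subspace of the Lie algebra of an algebraic group over an algebraically closed field is \emph{nil} if all its elements are nilpotent. A proper parabolic subgroup is \emph{saturated} if it is the full stabilizer of its shadow on the conjugates of the highest root space. All maximal parabolic subgroups are saturated.

\begin{theorem}\label{rings}
Let $G$ be a simply connected semisimple group scheme over a commutative ring $R$, whose geometric fibers have irreducible root system $\Psi$. If $\Psi=\mathsf A_1$, assume $2\in R^\times$. Let $L=\Lie(G)$ and let $H$ be the adjoint group of $G$. Then taking stabilizers in $H$ is a bijection between
\begin{itemize}
\item the $H$-quadratic inner ideals of $L$ that are direct summands and have nonzero nil geometric fibers, and
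\item the parabolic subgroups of $H$ with saturated geometric fibers.
\end{itemize}
In each geometric fiber, the inner ideal is the span of the shadow of its stabilizer.
\end{theorem}

If $2\in R^\times$, every inner ideal is $H$-quadratic. The nil condition serves to exclude ideals such as the center. When the geometric fibers of $L$ are simple, as for $\mathsf E_8$ over any ring, it just says that the fibers of the inner ideal are proper. The assumption on $\mathsf A_1$ is necessary (Section \ref{S-concl}).

The third theorem shows that the original definition fails in characteristic $2$ only for small subspaces of a special kind. We do not enumerate these subspaces.

\begin{theorem}\label{weak}
Let $p=2$ and let $L$ be of Chevalley type with root system $\Psi$. If an inner ideal $I$ of $L$ is not quadratic, then $\dim I$ is at most the rank of $\Psi$, and $[x,[y,L]]\subseteq kx+ky$ for all $x,y\in I$.
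\end{theorem}

For $p\ne2$, the equivalence of (i) and (iii) in Theorem \ref{main} is Cohen's result; he also discusses $(\mathsf A_2,3)$ in the course of his proof. Fern\'andez L\'opez, Garc\'ia, G\'omez Lozano and Neher \cite{FGGN} constructed gradings from abelian inner ideals when $30$ is invertible. Later work on the geometry of inner ideals \cite{CM,DMM} assumes $p\ne2,3$, and Draper and Meulewaeter \cite{DM} treat real Lie algebras. Over rings containing $\frac16$, Alsaody and Desmet \cite{AD} showed that pairs of extremal elements in type $\mathsf E_8$ form a smooth homogeneous scheme. We know of no earlier classification of inner ideals of dimension greater than one in these algebras for $p=2$, or over general rings.

Our proof is independent of Cohen's and needs no classification of nilpotent orbits or of parapolar spaces. We degenerate an inner ideal to one that is fixed by a Borel subgroup, determine the fixed ones, and show that they are infinitesimally rigid. Borel's fixed point theorem is a familiar tool for varieties of subalgebras; see for instance \cite{PS}.

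Section \ref{S-geom} collects facts on roots and automorphisms. Section \ref{S-shad} shows that shadows span quadratic inner ideals, and Section \ref{S-inner} proves the converse over algebraically closed fields. The three theorems are deduced in Section \ref{S-concl}.

\section{Lie algebras, roots, and buildings}\label{S-geom}

In this section $k$ is separably closed. Long roots of $\Psi$ have squared length $2$ and short roots have squared length $2/m$. If $\Psi$ is simply laced, all roots count as long. We write $\Lambda$ for the weight lattice, $W$ for the Weyl group, and $\theta$ for the highest root with respect to a fixed base. Let $\g$ be the Chevalley algebra of $\Psi$ over $k$, that is, the Lie algebra of the simply connected group. We treat two cases together.
\begin{itemize}
\item[(S)] $(\Psi,p)$ is admissible, $L=\g/Z(\g)$, and $H=\Aut(L)^\circ$.
\item[(C)] $(\Psi,p)\ne(\mathsf A_1,2)$, $L=\g$, and $H$ is the adjoint Chevalley group.
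\end{itemize}
The torus $T\subseteq H$ with character group $\Z\Psi$ has weight spaces $L_0$ and $L_\alpha=ke_\alpha$ $(\alpha\in\Psi)$, where the $e_\alpha$ come from a Chevalley basis. We use the following standard facts \cite{StLect}.
\begin{itemize}
\item[(F1)] The element $h_\alpha=[e_\alpha,e_{-\alpha}]$ is nonzero and acts on $L_\beta$ by $\langle\beta,\alpha^\vee\rangle$. If $\alpha$ is long and $\beta,\alpha+\beta\in\Psi$, then $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$.
\item[(F2)] The root group $x_\alpha(t)=1+t\ad_{e_\alpha}+t^2Q_\alpha+\cdots$ lies in $H$. If $\beta,\ldots,\beta+r\alpha$ is a full $\alpha$-string and $\beta\neq\pm\alpha$, then $x_\alpha(t)e_\beta=\sum_{j=0}^r\pm t^je_{\beta+j\alpha}$. For long $\alpha$, we have $Q_\alpha e_{-\alpha}=-e_\alpha$, and $Q_\alpha$ kills the other weight spaces.
\item[(F3)] If $\alpha$ is short, there is a long root $\beta$ with $(\alpha,\beta)>0$. For each such $\beta$, the vector $\beta'=m\alpha-\beta=-s_\alpha\beta$ is a long root.
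\end{itemize}
If $m=2$ in (F3), then (F1) gives
\begin{equation}\label{mid}
e_\alpha=\pm[e_\beta,[e_{\beta'},e_{-\alpha}]].
\end{equation}

For a nonzero linear form $\mu$ on $\R\Psi$, the \emph{face} $A_\mu$ is the set of roots on which $\mu$ takes its maximum. We identify vectors with linear forms by means of the inner product.

\begin{lemma}\label{lmFace}
Let $A=A_\mu$.
\begin{enumerate}[\rm(i)]
\item Any two roots in $A$ have nonnegative inner product. The long roots in $A$ form one orbit under the stabilizer $W_\mu$. If $\mu$ is dominant, this is the orbit of $\theta$.
\item A short root lies in $A$ if and only if $m=2$ and it is the midpoint of two long roots in $A$.
\item Let $\Psi$ be simply laced and let $\alpha,\alpha^*\in A$ be orthogonal. Then there are $\delta,\delta^*\in A$ with $\delta+\delta^*=\alpha+\alpha^*$, each having inner product $1$ with both $\alpha$ and $\alpha^*$. In particular, $A$ is connected under the relation $(\cdot,\cdot)=1$.
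\end{enumerate}
\end{lemma}

\begin{proof}
Let $n>0$ be the maximum of $\mu$. By (F3), it is attained at a long root and (ii) holds. If $\alpha,\beta\in A$ had $(\alpha,\beta)<0$, then $\mu$ would take the value $2n$ on $\alpha+\beta\in\Psi\cup\{0\}$. Let $\mu$ be dominant and let $\alpha\in A$ be long, $\alpha\ne\theta$. Then $(\alpha,\delta)<0$ for some simple root $\delta$, and maximality forces $\mu(\delta)=0$. So $s_\delta\in W_\mu$, and $s_\delta\alpha$ is a higher root in $A$. Induction gives (i).

By irreducibility, the roots not orthogonal to $\alpha$ span $\R\Psi$. So some root $\delta$ is orthogonal to neither $\alpha$ nor $\alpha^*$. After applying $s_\alpha$ and $s_{\alpha^*}$ as needed, both inner products are $1$. Then $\delta^*=\alpha+\alpha^*-\delta$ is a root with the same inner products. As $\mu(\delta)+\mu(\delta^*)=2n$, both lie in $A$.
\end{proof}

In case (C) put $\Phi=\Psi$. In case (S) put
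\[\Phi=\Psi\cup\{\alpha-\beta\mid \alpha,\beta\in\Psi,\ \beta\ne\pm\alpha,\ \alpha-\beta\in p\Lambda\}.\]
In case (S), no root of $\Psi$ lies in $p\Lambda$.

\begin{lemma}\label{lmPhi}
In case {\rm(S)}, we have $\Phi=\Psi$ except as in the table of Section \ref{S-intro}, where $\Psi$ is the set of short roots of $\Phi$. For $\gamma\in\Phi\setminus\Psi$ and $\alpha\in\Psi$, the vector $\alpha-\gamma$ is a weight of $L$ if and only if $\alpha\in A_\gamma$, and then it is a root.
\end{lemma}

\begin{proof}
Let $\gamma=\alpha-\beta\in p\Lambda$ with $\beta\ne\pm\alpha$. Up to the sign of $\gamma$, we may assume $|\alpha|\ge|\beta|$. Then $\langle\gamma,\alpha^\vee\rangle\in\{1,2,3\}$, so $p\in\{2,3\}$.

If $p=3$, then $\langle\beta,\alpha^\vee\rangle=-1$. Divisibility of $\langle\gamma,\beta^\vee\rangle$ gives $\langle\alpha,\beta^\vee\rangle=-1$. Since $\Psi\ne\mathsf G_2$, the pair $\alpha,\beta$ extends to a base. If the rank exceeds $2$, some other member $\delta$ of this base is joined to exactly one of them, and $\langle\gamma,\delta^\vee\rangle\in\{\pm1,\pm2\}$. This is impossible, so $\Psi=\mathsf A_2$ and $\Phi=\mathsf G_2$.

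If $p=2$, then $\alpha\perp\beta$. So $\gamma/2$ is a weight of squared length $1$, hence conjugate to a minuscule weight. The minuscule weights have squared lengths $i(\ell+1-i)/(\ell+1)$ in $\mathsf A_\ell$, $1$ and $\ell/4$ in $\mathsf D_\ell$, $4/3$ in $\mathsf E_6$, and $3/2$ in $\mathsf E_7$. This leaves the vector weights of $\mathsf D_\ell$ $(\ell\ge3)$ and the half-spin weights of $\mathsf D_4$. They all occur, giving $\mathsf C_\ell$ or $\mathsf F_4$.

In each case $|\gamma|^2=2p$. The last assertion follows from $|\alpha-\gamma|^2=2+2p-2(\alpha,\gamma)$.
\end{proof}

The groups in the next lemma are well known \cite{St,FG,Hog}. We include a proof because we need smoothness and the description of $\D=\Lie(H)\subseteq\Der(L)$.

\begin{lemma}\label{lmAut}
In both cases, $H$ is a smooth simple group with maximal torus $T$ and root system $\Phi$. In case {\rm(S)} we have $\D=\Der(L)$. The weight spaces of $\D$ are $\D_0=\Hom(\Z\Psi,k)$, acting diagonally, $\D_\gamma=\ad L_\gamma$ for $\gamma\in\Psi$, and $1$-dimensional spaces $\D_\gamma$ for $\gamma\in\Phi\setminus\Psi$. For the latter, $\D_{-\gamma}e_\alpha=L_{\alpha-\gamma}$ for all $\alpha\in A_\gamma$.
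\end{lemma}

\begin{proof}
Case (C) is standard, so assume (S). Let $D\ne0$ be a derivation of weight $-\gamma$.

Suppose $\gamma=0$, say $De_\alpha=d_\alpha e_\alpha$. Applying $D$ to $[h,e_\alpha]=\alpha(h)e_\alpha$ for $h\in L_0$ shows that $Dh$ is central, hence zero. Thus $d_{-\alpha}=-d_\alpha$. The root vectors for the simple roots and their negatives generate $L$, so these derivations form a space of dimension at most the rank $\ell$.

If $\gamma\notin p\Lambda$, choose $h\in L_0$ with $\gamma(h)\ne0$. Then $\gamma(h)D=[D,\ad_h]=\ad_{Dh}$, so $D\in\ad L_{-\gamma}$.

Suppose $0\ne\gamma\in p\Lambda$, and choose $\alpha$ with $De_\alpha\ne0$. Then $\beta=\alpha-\gamma$ is a root. If $\beta=-\alpha$, then $p=2$, and $D$ kills all other root vectors because of their weights. This is absurd, since $e_\alpha$ is a bracket of two of them. So $\gamma\in\Phi\setminus\Psi$, and $D$ kills all $e_\delta$ with $\delta\notin A_\gamma$. If $\delta,\delta'\in A_\gamma$ and $(\delta,\delta')=1$, then $De_{\delta'}=\pm[e_{\delta'-\delta},De_\delta]$. By Lemma \ref{lmFace}(iii), $De_\delta\ne0$ for every $\delta\in A_\gamma$. Hence $D$ is unique up to a scalar.

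We conclude that $\dim\Der(L)\le\ell+|\Phi|$. On the other hand, over $\bar k$ the Chevalley group of type $\Phi$ acts nontrivially on $L$ by automorphisms. For $\Phi\ne\Psi$, this is its action on the composition factor of its Lie algebra that carries the short roots \cite{St,FG}. Its image has dimension $\ell+|\Phi|$. So $\Aut(L)$ is smooth, this image is its identity component, and all the bounds on weight spaces are attained.
\end{proof}

Choose a positive system of $\Phi$ containing $\Psi^+$, and let $B\supseteq T$ be the corresponding Borel subgroup of $H$. Then $\theta$ is the highest weight of $L$, so the stabilizer of $L_\theta$ in $H(k)$ is a parabolic subgroup containing $B(k)$. This identifies $\E=H(k)L_\theta$ with the flags of one type in the building \cite{Tits}. The shadow of the flag given by a parabolic subgroup $P\supseteq B$ is $P(k)L_\theta$.

\section{Shadows span quadratic inner ideals}\label{S-shad}

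We begin with the formal properties of Definition \ref{df}.

\begin{lemma}\label{lmDiv}
Let $L$ be a Lie algebra over a commutative ring $R$, finitely generated and projective as a module. Let $H$ be a smooth closed subgroup scheme of $\Aut(L)$ whose Lie algebra $\D$ contains $\ad L$.
\begin{enumerate}[\rm(i)]
\item The $H$-divided squares of $x\in L$ form a coset of $\D$. It contains $\frac12\ad_x^2$ if $2\in R^\times$.
\item If $Q,Q'$ are $H$-divided squares of $x,y$, then $a^2Q+ab\ad_x\ad_y+b^2Q'$ is an $H$-divided square of $ax+by$, for $a,b\in R$.
\item An inner ideal is $H$-quadratic as soon as the condition holds on a spanning set. For direct summands, being an $H$-quadratic inner ideal is preserved by base change and descends along faithfully flat extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
By smoothness, $1+t\ad_x$ lifts to some $\xi_x(t)=1+t\ad_x+t^2Q$ in $H(R[t]/(t^3))$. The lift is unique up to $1+t^2\D$. From $\xi_x(t)\xi_x(-t)=1+t^2(2Q-\ad_x^2)$ we get $2Q-\ad_x^2\in\D$. This proves (i). For (ii), expand $\xi_x(at)\xi_y(bt)$. The first claim of (iii) follows from (ii). The second follows because the condition on $x\in I$ says that $Q$ lies in the submodule $\D+\Hom(L,I)$.
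\end{proof}

Return to (S) or (C), with $k$ separably closed. In case (S), quadratic and $H$-quadratic mean the same. A nontrivial cocharacter $\mu$ of $H$ defines a $\Z$-grading of $L$ and a proper parabolic subgroup $P_\mu$. Let $I_\mu$ be the nonzero component of highest degree; it is stable under $P_\mu$. If $\mu$ takes values in $T$, then $I_\mu$ is spanned by the $e_\alpha$ with $\alpha\in A_\mu$.

\begin{proposition}\label{prShad}
The subspace $I_\mu$ is an $H$-quadratic inner ideal. It is the span of the shadow of $P_\mu$, and this shadow consists of all extremal points in $I_\mu$.
\end{proposition}

\begin{proof}
After conjugation, $\mu$ is a cocharacter of $T$ and $P_\mu\supseteq B$. The degrees occurring in $L$ lie between $-n$ and $n$, where $n$ is the degree of $I_\mu$. An operator of degree $2n$ therefore maps $L$ into $I_\mu$. This applies to $\ad_x\ad_y$ for $x,y\in I_\mu$ and to $Q_\alpha$ for $\alpha\in A_\mu$, which proves the first assertion.

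By the Bruhat decomposition, an extremal point has the form $bL_\alpha$ with $b\in B(k)$ and $\alpha$ long. It lies in $I_\mu$ if and only if $\alpha\in A_\mu$, that is, $\alpha\in W_\mu\theta$. So the extremal points in $I_\mu$ form the orbit $P_\mu(k)L_\theta$. Their span contains $e_\alpha$ for all long $\alpha\in A_\mu$. It is stable under $\Lie(P_\mu)$, since $P_\mu(k)$ is dense in $P_\mu$. If $\alpha\in A_\mu$ is short, it is the midpoint of long roots $\beta,\beta'\in A_\mu$. Then $e_\alpha=\pm[e_{\alpha-\beta},e_\beta]$ with $\mu(\alpha-\beta)=0$, so $e_\alpha$ lies in the span too.
\end{proof}

\section{Quadratic inner ideals are spanned by shadows}\label{S-inner}

In this section $k$ is algebraically closed and we are in case (S) or (C). In case (S), nilpotent means ad-nilpotent. In both cases the nilpotent elements form a closed $H$-stable cone that meets $L_0$ in $0$. Our aim is the following converse of Proposition \ref{prShad}.

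\begin{theorem}\label{thClosed}
Every nonzero nil $H$-quadratic inner ideal of $L$ is $I_\mu$ for some nontrivial cocharacter $\mu$ of $H$. Its scheme-theoretic stabilizer is a smooth proper parabolic subgroup.
\end{theorem}

The next lemma, which goes back to Benkart \cite{Benkart}, disposes of the nil hypothesis in case (S).

\begin{lemma}\label{lmNil}
If $L$ is simple, every element of a proper inner ideal $I$ is ad-nilpotent.
\end{lemma}

\begin{proof}
Let $L=L^0\oplus L^1$ be the Fitting decomposition of $\ad_x$, where $x\in I$. Then $L^1=\ad_x^2L^1\subseteq I$ and $[L^1,L^1]=[L^1,[x,L^1]]\subseteq I$. As $[L^0,L^1]\subseteq L^1$, the subspace $L^1+[L^1,L^1]$ is an ideal. Hence $L^1=0$.
\end{proof}

We work with three $H$-stable subschemes of the Grassmannian of $L$. Let $Y$ be the closed subscheme of inner ideals. Let $U$ be the open subscheme of those $I$ for which $\D\to\Hom(L,L/I)$ is injective on fibers. Over $U$, the cokernel of this map is a vector bundle. By Lemma \ref{lmDiv}, a point $I$ of $Y\cap U$, with values in any ring, is $H$-quadratic if and only if the divided squares of a local basis of $I$ vanish in this cokernel. So the $H$-quadratic points form a closed subscheme $X$ of $Y\cap U$. If $p\ne2$, then $X=Y\cap U$. In case (C), the same definitions make sense over $\Z$ and commute with base change.

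\begin{lemma}\label{lmU}
A $B$-stable nil subspace is spanned by positive root vectors. Let $I$ be spanned by the $e_\alpha$ with $\alpha\in A\subseteq\Psi^+$. Then $I\in U$ in case {\rm(C)}. The same holds in case {\rm(S)} if $p=2$ and no two roots in $A$ are orthogonal.
\end{lemma}

\begin{proof}
A $B$-stable nil subspace is a sum of its weight spaces and meets $L_0$ trivially. If it contained $e_{-\alpha}$ with $\alpha>0$, it would contain $h_\alpha$. This proves the first assertion.

The kernel of $\D\to\Hom(L,L/I)$ is $T$-stable, so it suffices to consider homogeneous elements. A nonzero element of $\D_0$ has some pair $e_\alpha,e_{-\alpha}$ in its image, and $\ad_{e_\alpha}$ has $h_\alpha$ in its image. If $p=2$ and $\gamma=\alpha-\beta\in\Phi\setminus\Psi$, then $\alpha\perp\beta$. By Lemma \ref{lmAut}, the image of $\D_{-\gamma}$ contains $e_\beta$ and $e_{-\alpha}$. None of these images lies in $I$.
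\end{proof}

\begin{proposition}\label{prBorel}
Let $I$ be a nonzero $B$-stable nil inner ideal. Suppose that $Q_\alpha L\subseteq I$ whenever $\alpha$ is short and $e_\alpha\in I$. Then $I=I_\mu$ for a nontrivial cocharacter $\mu$ of $T$.
\end{proposition}

\begin{proof}
By Lemma \ref{lmU}, $I$ is spanned by the $e_\alpha$ for $\alpha$ in a set $A$ of positive roots. Let $A'$ be the set of long roots in $A$.

Let $\alpha\in A$ be short and take $\beta,\beta'$ as in (F3). By (F2), $Q_\alpha e_{-\beta'}=\pm e_{2\alpha-\beta'}$, so $2\alpha-\beta'\in A$. If $m=3$, this puts both short roots at angle $\pi/3$ from $\alpha$ in $A$. Repeating the argument gives $-\alpha\in A$, which is impossible. So $m=2$, and
\begin{equation}\label{short}
\text{$A$ contains every long root $\beta$ with $(\alpha,\beta)>0$.}
\end{equation}
Together with \eqref{mid}, this shows that the short roots in $A$ are exactly those that are midpoints of two members of $A'$, and that there are none if $m=3$. By Lemma \ref{lmFace}(ii), it remains to show that $A'$ is the set of long roots of a face.

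Let $\alpha\in A'$ and let $\delta$ be simple with $(\alpha,\delta)<0$. Then $\alpha$ begins its $\delta$-string, so $s_\delta\alpha\in A'$ by (F2) and $B$-stability. Let $\Theta$ be the set of simple roots $\delta$ that arise in this way, and let $W_\Theta$ be generated by their reflections. By induction on the height, $\theta\in A'\subseteq W_\Theta\theta$.

Let $\delta\in\Theta$, with $\alpha$ as above. Then $e_{-\delta}=\pm[e_\alpha,e_{-\alpha-\delta}]\in[I,L]$, so $[e_{-\delta},I]\subseteq I$. We claim that $s_\delta\beta\in A'$ for all $\beta\in A'$. This is known if $(\beta,\delta)\le0$, so let $(\beta,\delta)>0$. Then $\beta\ne\delta$, because $h_\delta\notin I$, and (F1) gives $\beta-\delta\in A$. If $\delta$ is long, then $\beta-\delta=s_\delta\beta$. Otherwise $\beta-\delta$ is short and $m=2$. Then $s_\delta\beta=2(\beta-\delta)-\beta$ has positive inner product with $\beta-\delta$, so it lies in $A$ by \eqref{short}.

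Hence $A'=W_\Theta\theta$. As $-\theta\notin A'$, the set $\Theta$ is not the whole base. Let $\mu$ be the sum of the fundamental coweights outside $\Theta$. Lemma \ref{lmFace}(i) finishes the proof.
\end{proof}

For a nontrivial cocharacter $\mu$ of $T$, put $X_\mu=Y$ if $p\ne2$, or if we are in case (S) and $A_\mu$ contains two orthogonal roots. Otherwise put $X_\mu=X$. By Proposition \ref{prShad} and Lemma \ref{lmU}, $I_\mu$ is a point of $X_\mu$. The following rigidity statement is the heart of the proof.

\begin{proposition}\label{prTangent}
The tangent space of $X_\mu$ at $I=I_\mu$ is the image of $\D$ in $\Hom(I,L/I)$.
\end{proposition}

\begin{proof}
Write $A=A_\mu$, and write $\equiv$ for congruence modulo $I$. We view a tangent vector of the Grassmannian as a linear map $\varphi$ from $I$ to the sum of the remaining weight spaces. It corresponds to the span $\tilde I$ of the vectors $x+\eps\varphi x$ over $k[\eps]$, where $\eps^2=0$. If $\tilde I$ is an inner ideal, then
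\begin{equation}\label{T1}
[\varphi x,[y,z]]+[x,[\varphi y,z]]\equiv\varphi[x,[y,z]]\qquad(x,y\in I,\ z\in L).
\end{equation}
The tangent space of $X_\mu$ is $T$-stable and contains the image of $\D$. So let $\varphi\ne0$ be a tangent vector of weight $-\gamma$. Then $\varphi e_\alpha\in L_{\alpha-\gamma}$ for $\alpha\in A$, and $\mu(\gamma)>0$. We must show that $\varphi$ comes from $\D$.

\medskip\noindent\emph{Step 1: reduction to $p=2,3$.}
For $\alpha\in A$, put $y=e_\alpha$ and $z=e_{-\alpha}$ in \eqref{T1}. This gives
\[\langle\gamma,\alpha^\vee\rangle\,\varphi x\equiv[[\varphi e_\alpha,e_{-\alpha}],x]\qquad(x\in I).\]
We are done unless
\begin{equation}\label{div}
\langle\gamma,\alpha^\vee\rangle=0\text{ in $k$, for all }\alpha\in A,
\end{equation}
which we now assume. By \eqref{mid}, \eqref{T1} and Lemma \ref{lmFace}(ii), a tangent vector that kills all long root vectors of $I$ is zero. So choose a long $\alpha\in A$ with $\varphi e_\alpha\ne0$, and put $\beta=\alpha-\gamma\in\Psi\cup\{0\}$. Then $\langle\gamma,\alpha^\vee\rangle=2-(\beta,\alpha)\in\{1,2,3,4\}$. Hence either $p=3$ and $(\beta,\alpha)=-1$, or $p=2$ and $\beta$ is $0$, $-\alpha$, or a root orthogonal to $\alpha$.

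In Steps 2--4 we prove, for any such $\varphi$ and $\alpha$, that
\begin{equation}\label{alt}
\text{either}\quad\gamma=\alpha\text{ and }\varphi e_\alpha\in kh_\alpha,\quad\text{or}\quad\gamma\in\Phi\setminus\Psi.
\end{equation}

\medskip\noindent\emph{Step 2: $p=3$.}
Put $x=y=e_\alpha$ and $z=e_{-\alpha-\beta}$ in \eqref{T1}. The right side is zero. On the left, the first term is a nonzero multiple of $h_\beta$ by (F1), and the second is a multiple of $h_\alpha$. As $I\cap L_0=0$, we get $h_\beta=ch_\alpha$ with $c\in k$. Evaluating $\beta$ gives $c=1$. Evaluating $\alpha$ then gives $\langle\alpha,\beta^\vee\rangle=-1$, so $\beta$ is long. Thus $\gamma=\alpha^\vee-\beta^\vee$, of squared length $6$.

In case (C), the equality $h_\alpha=h_\beta$ puts $\gamma/3$ in the coroot lattice. This is impossible, because that lattice is even. In case (S), it shows that $3$ divides $(\delta,\gamma)$ for all $\delta\in\Psi$. So $\gamma\in3\Lambda$, that is, $\gamma\in\Phi\setminus\Psi$.

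\medskip\noindent\emph{Step 3: $p=2$ and $X_\mu=X$.}
Put $v=\varphi e_\alpha$. By Lemma \ref{lmDiv}, the $H$-divided squares of $e_\alpha+\eps v$ are the maps $Q_\alpha+\eps\ad_{e_\alpha}\ad_v+D'+\eps D$ with $D',D\in\D$. One of them has its image in $\tilde I$. For this one, reduction modulo $\eps$ gives $D'L\subseteq I$, so $D'=0$ because $I\in U$. Therefore
\begin{equation}\label{T2}
[e_\alpha,[v,z]]+Dz\equiv\varphi(Q_\alpha z)\qquad(z\in L).
\end{equation}
We may replace $D$ by its component of weight $2\alpha-\gamma=\alpha+\beta$. For $z=e_{-\alpha}$, all terms have weight $\beta\notin A$, so
\[[e_\alpha,[v,e_{-\alpha}]]+De_{-\alpha}=-v.\]

If $\beta=0$, then $D\in k\ad_{e_\alpha}$, so $v\in kh_\alpha$.

If $\beta$ is a root orthogonal to $\alpha$, then $[v,e_{-\alpha}]=0$, so $D\ne0$ and $\alpha+\beta\in\Phi$. This vector is too long to be in $\Psi$. So we are in case (S) and $\alpha+\beta\in2\Lambda$. Hence $\gamma\in2\Lambda$ and $\gamma\in\Phi\setminus\Psi$.

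If $\beta=-\alpha$, then $D$ is given by an additive map $d:\Z\Psi\to k$ with $d(\alpha)\ne0$. Let $\delta$ be a root with $(\delta,\alpha)=-1$; one exists because $\Psi\ne\mathsf A_1$. Then $[v,e_\delta]=0$ and $Q_\alpha e_\delta=0$, while $\delta\notin A$ by Lemma \ref{lmFace}(i). So \eqref{T2} gives $d(\delta)=0$. The same applies to the root $-\alpha-\delta$. Hence $d(\alpha)=0$, a contradiction.

\medskip\noindent\emph{Step 4: $p=2$ and $X_\mu=Y$.}
Here we are in case (S), $\Psi$ is simply laced, and $A$ contains two orthogonal roots. By Lemma \ref{lmFace}(i), $\alpha$ is orthogonal to some $\alpha^*\in A$. Take $\delta,\delta^*$ as in part (iii) of that lemma. Then $e_\alpha=\pm[e_\delta,[e_{\delta^*},e_{-\alpha^*}]]$. By \eqref{T1}, after interchanging $\delta$ and $\delta^*$ if necessary, $\varphi e_\delta\ne0$. So $\delta-\gamma$ is a weight of $L$, which excludes $\gamma=2\alpha$. By \eqref{div}, $(\gamma,\delta)$ is even, which excludes $\gamma=\alpha$. Thus $\beta$ is a root orthogonal to $\alpha$ and $|\gamma|^2=4$. From $|\delta-\gamma|^2\le2$ we get $(\gamma,\delta)=2$, that is, $(\beta,\delta)=-1$.

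Suppose $\gamma\notin2\Lambda$, and choose a root $\nu$ with $(\gamma,\nu)$ odd. Then $\nu\ne\pm\alpha,\pm\beta$. After a change of sign, the pair $((\nu,\alpha),(\nu,\beta))$ is $(1,0)$ or $(0,-1)$. The root $\alpha-\nu$, respectively $-\beta-\nu$, gives the same pair. Since $(\alpha,\delta)=(-\beta,\delta)=1$, we may assume $(\nu,\delta)>0$. Then $(\nu,\delta)=1$, as $\nu\ne\delta$ by parity. Replacing $\nu$ by $\delta-\nu$ if necessary, we arrive at
\[(\nu,\alpha)=0,\qquad(\nu,\beta)=-1,\qquad(\nu,\delta)=1.\]
Put $x=e_\alpha$, $y=e_\delta$ and $z=e_{\nu-\delta}$ in \eqref{T1}. Then $[y,z]=\pm e_\nu$ commutes with $x$, so the right side is zero. Also $[\varphi y,z]\in L_{\nu-\gamma}=0$, because $|\nu-\gamma|^2=4$. So the nonzero vector $[\varphi e_\alpha,e_\nu]$ lies in $I$, and $\beta+\nu\in A$. But $(\gamma,\beta+\nu)=-1$, contrary to \eqref{div}. Hence $\gamma\in2\Lambda$, and \eqref{alt} is proved.

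\medskip\noindent\emph{Step 5: conclusion.}
By \eqref{alt} and Lemma \ref{lmAut}, $\varphi e_\alpha\in\D_{-\gamma}e_\alpha$. Subtract an element of $\D_{-\gamma}$ from $\varphi$ to obtain a tangent vector $\psi$ of weight $-\gamma$ with $\psi e_\alpha=0$. We show that $\psi=0$.

If $\gamma=\alpha$, then \eqref{alt} shows that $\psi$ kills all other long root vectors of $I$, so $\psi=0$. If $\gamma\in\Phi\setminus\Psi$, then $\Psi$ is simply laced, and $\psi e_\delta=0$ for $\delta\in A\setminus A_\gamma$ by Lemma \ref{lmPhi}. The set $A\cap A_\gamma$ contains $\alpha$, so it is the face $A_{\mu+\gamma}$. Let $\delta,\delta'$ be members of it with $(\delta,\delta')=1$ and $\psi e_\delta=0$. For $x=e_{\delta'}$, $y=e_\delta$ and $z=e_{-\delta'}$, equation \eqref{T1} gives $[\psi e_{\delta'},e_{\delta-\delta'}]\in I\cap L_{\delta-\gamma}=0$. Since $\delta-\gamma$ and $\delta'-\gamma$ are roots, (F1) yields $\psi e_{\delta'}=0$. By Lemma \ref{lmFace}(iii), $\psi=0$.
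\end{proof}

\begin{lemma}\label{lmOpen}
The $H$-orbit $O$ of $I_\mu$ is an open subscheme of $X_\mu$. The stabilizer $N$ of $I_\mu$ is a smooth proper parabolic subgroup.
\end{lemma}

\begin{proof}
The orbit is a smooth locally closed subscheme of $X_\mu$. By Proposition \ref{prTangent}, the differential of the orbit map is onto the tangent space of $X_\mu$, which therefore has dimension $\dim O$. So $X_\mu$ is smooth of dimension $\dim O$ along $O$, and $O$ is open. Also $\dim\Lie(N)=\dim H-\dim O=\dim N$, so $N$ is smooth. It contains $P_\mu$, and it is proper because $-A_\mu\ne A_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thClosed}]
Let $I$ be as in the theorem. By Borel's fixed point theorem, the closure of the orbit of $I$ in the Grassmannian contains a $B$-stable subspace $I_0$. It is a nil inner ideal.

We check the remaining hypothesis of Proposition \ref{prBorel} for $I_0$. It is automatic if $p\ne2$. It is vacuous in case (S) with $p=2$. In case (C), we have $I_0\in U$ by Lemma \ref{lmU}. Since $U$ is open and $H$-stable, it contains the orbit of $I$. So this orbit lies in $X$, and $I_0\in X$ because $X$ is closed in $U$. Thus, for $e_\alpha\in I_0$, some $Q_\alpha+D$ with $D\in\D$ maps $L$ into $I_0$. So does its component of weight $2\alpha$, which is $Q_\alpha$.

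Hence $I_0=I_\mu$ for some $\mu$. The orbit of $I$ lies in $X_\mu$. This is clear if $X_\mu=Y$, and otherwise it follows from $I_\mu\in U$ as above. By Lemma \ref{lmOpen}, the orbit of $I_\mu$ is a neighborhood of $I_\mu$ in $X_\mu$, so it meets the orbit of $I$. Therefore $I$ is conjugate to $I_\mu$.
\end{proof}

\section{Conclusion}\label{S-concl}

It remains to pass from algebraically closed fields to arbitrary fields and rings.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lmAut}, $\Aut(L)$ is smooth and $H$ is absolutely simple. The scheme of isomorphisms from $L$ to its split form is then smooth and nonempty, so it has a $k_s$-point. Thus $L\otimes k_s$ is as in case (S).

The $\Z$-gradings of $L$ are the cocharacters of $H$ defined over $k$. The $\Gamma$-fixed flags are the proper parabolic $k$-subgroups, and these are the groups $P_\mu$ for nontrivial $k$-cocharacters $\mu$ \cite[\S15.1]{Springer}. So Proposition \ref{prShad} gives the equivalence of (ii) and (iii), as well as the description of the shadow. With Lemma \ref{lmDiv}(iii), it also shows that (ii) implies (i).

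Assume (i). By Lemmas \ref{lmDiv} and \ref{lmNil} and Theorem \ref{thClosed}, $I\otimes\bar k=I_\nu$ for a cocharacter $\nu$ over $\bar k$. The scheme-theoretic stabilizer of $I$ is defined over $k$, and it is a smooth proper parabolic subgroup. So it equals $P_\mu$ for a $k$-cocharacter $\mu$. Over $\bar k$, let $\xi$ be the extremal point fixed by a Borel subgroup of $P_\nu\subseteq P_\mu$. Then
\[I_\nu=\langle P_\nu\xi\rangle\subseteq\langle P_\mu\xi\rangle\subseteq I_\nu,\]
and $\langle P_\mu\xi\rangle=I_\mu\otimes\bar k$. Hence $I=I_\mu$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
The group $G$ splits locally for the \'etale topology \cite{Conrad}. Both sets in the theorem satisfy \'etale descent, the first by Lemma \ref{lmDiv}(iii). So we may assume that $G$ comes from the Chevalley group over $S=\operatorname{Spec}\Z$, or over $S=\operatorname{Spec}\Z[\frac12]$ for $\mathsf A_1$. All geometric fibers are then as in case (C).

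Let $A$ run over the faces defined by dominant cocharacters. For each $A$, choose a dominant $\mu$ that vanishes on exactly those simple roots whose reflections preserve $A$. By Lemma \ref{lmFace}, $A=A_\mu$. Put $P_A=P_\mu$. Over $S$, this group stabilizes $I_\mu$, and $I_\mu$ is a point of $X$ by Lemma \ref{lmU} and the degree argument of Proposition \ref{prShad}. This yields an $H$-equivariant morphism
\[f:\coprod_A H/P_A\longrightarrow X.\]

In a geometric fiber, the stabilizer of $I_\mu$ is smooth by Lemma \ref{lmOpen}. It is a parabolic subgroup containing $P_A$ whose Weyl group preserves $A$, so it equals $P_A$. Hence the saturated parabolic subgroups are the conjugates of the $P_A$. Distinct faces $A$ give nonconjugate groups, because $P_A$ determines $A$. By Lemma \ref{lmOpen}, $f$ is an open immersion on every geometric fiber. Its source is smooth over $S$, so $f$ is an open immersion by the fiberwise criterion \cite[17.9.5]{EGA}.

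Now let $I$ be an $H$-quadratic direct summand over $R$ with nonzero nil geometric fibers. By Theorem \ref{thClosed}, all its geometric fibers lie in the image of $f$, in particular in $U$. So $I$ is an $R$-point of $X$, and it factors uniquely through the open immersion $f$. Conversely, every $R$-point of the source of $f$ gives such an $I$. These $R$-points are the parabolic subgroups with saturated fibers \cite[\S5.2]{Conrad}. Since $f$ is an equivariant monomorphism, the subgroup corresponding to $I$ is its stabilizer. The last assertion is Proposition \ref{prShad}.
\end{proof}

The restriction on $\mathsf A_1$ cannot be removed. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$ over $R=\mathbb F_2[\eps]$, and put $x=e+\eps f$. Let $D\in\D_0$ fix $e$ and $f$ and kill $h$. Then $\ad_x^2=0$, and the $H$-divided square $Q_\theta+\eps\ad_e\ad_f+\eps D$ of $x$ maps $e,h,f$ to $\eps x,0,x$. So $Rx$ is an $H$-quadratic inner ideal with nil fiber. It is not locally conjugate to $Re$, because $\det x\ne0$.

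\begin{proof}[Proof of Theorem \ref{weak}]
By Lemma \ref{lmDiv}(iii) we may assume $k=\bar k$. As $0$ and $L$ are quadratic, $I$ is proper and nonzero, hence nil. There are no short roots, so Borel's theorem and Proposition \ref{prBorel} give a point $I_\mu$ in the closure of the orbit of $I$. If $A_\mu$ contained two orthogonal roots, then $X_\mu=Y$, and Lemma \ref{lmOpen} would make $I$ conjugate to the quadratic inner ideal $I_\mu$. So any two distinct roots in $A_\mu$ have inner product $1$. Their Gram matrix is then nonsingular, so $\dim I=|A_\mu|$ is at most the rank.

Fix $\alpha\in A_\mu$. For $x,y\in I_\mu$, with $e_\alpha$-coordinates $x_\alpha,y_\alpha$, we have
\begin{equation}\label{null}
[x,[y,e_{-\alpha}]]=x_\alpha y+y_\alpha x.
\end{equation}
Indeed, for $x=e_\beta$ and $y=e_{\beta'}$, the vector $\beta+\beta'-\alpha$ is too long to be a weight unless $\alpha\in\{\beta,\beta'\}$, and then the formula follows from (F1).

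Let $\pi:L\to I_\mu$ be the projection along the other weight spaces. The set $\Omega$ of those $g\in H$ for which $\pi$ is injective on $gI$ is open, and it is nonempty because $I_\mu$ lies in the orbit closure. Let $g\in\Omega$ and $x,y\in gI$. Comparing degrees gives
\[\pi[x,[y,e_{-\alpha}]]=[\pi x,[\pi y,e_{-\alpha}]].\]
Since $[x,[y,e_{-\alpha}]]\in gI$, equation \eqref{null} and injectivity show that it lies in $kx+ky$. Thus $[x,[y,g^{-1}e_{-\alpha}]]\in kx+ky$ for all $x,y\in I$ and $g\in\Omega$. As $\Omega$ is dense, the vectors $g^{-1}e_{-\alpha}$ span a nonzero $H$-stable subspace. This subspace is an ideal, so it is $L$.
\end{proof}

\end{document}
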